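\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{question}{Question}
\DeclareMathOperator{\sat}{sat}
\title{The saturation number of $K_{\ell,m,p}$ in tripartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the least size of a maximal $K_{\ell,m,p}$-free subgraph of $K_{n_1,n_2,n_3}$, for arbitrary $\ell\ge m\ge p\ge1$. For parts of comparable order we determine it to within $O(\sqrt{n_1})$, and we show that this error term cannot be improved in general. For every pattern other than $K_{m+1,m,m}$ we determine it asymptotically with no condition on the ratios of the parts, and exactly when the three orders are widely separated. Two conjectures of Sullivan and Wenger turn out to be false in general, and the exact formula shows where their predicted values are correct.
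\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $e(G)$ is the number of edges of $G$. Two vertex sets are \emph{complete} to each other if all edges between them are present. A spanning subgraph of a host graph $H$ is \emph{$F$-saturated} if it is maximal among the $F$-free subgraphs of $H$. The least size of such a subgraph is $\sat(H,F)$.

The study of this parameter goes back to Erd\H os, Hajnal, and Moon~\cite{EHM}; see the survey~\cite{CFFS}. For complete multipartite $F$, Bohman, Fonoberova, and Pikhurko~\cite{BFP} found $\sat(K_n,F)$ asymptotically, and Mohammadian, Poursoltani, and Tayfeh-Rezaie~\cite{MPT} reduced the error to $O(1)$. Gan, Kor\'andi, and Sudakov~\cite{GKS} found $\sat(K_{n,n},K_{s,t})$ up to $O(1)$. Its exact value is the subject of a conjecture of Moshkovitz and Shapira~\cite{MS}; see also~\cite{CCH}.

For tripartite hosts with large parts, Sullivan and Wenger~\cite{SW} obtained the exact saturation numbers of $K_{\ell,\ell,\ell}$ and $K_{\ell,\ell,\ell-1}$, and that of $K_{\ell,\ell,\ell-2}$ in $K_{n,n,n}$ up to $O(1)$. He and Lu~\cite{HL} extended the first result to disjoint copies of $K_{\ell,\ell,\ell}$. For the other complete tripartite patterns, \cite{SW} gives upper bounds.

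Throughout, $F=K_{\ell,m,p}$ with $\ell\ge m\ge p\ge1$, and $q=m-p$, $d=\ell-m$. The host has parts $V_1,V_2,V_3$ of orders $n_1\ge n_2\ge n_3$, with $n_3$ large, and we abbreviate $\sat(K_{n_1,n_2,n_3},F)$ to $\sat$. Put
\begin{align*}
f_1&=(2m-2)n_1+(\ell+m-2)n_2+(2\ell-2)n_3,\\
f_2&=(m+p)n_1+(\ell+m-2)n_2+2\ell n_3,\\
f_3&=(m+p)n_1+(\ell+p)n_2+2(\ell+q)n_3.
\end{align*}
Let $f=f_3$ if $q=0$, and $f=\min\{f_1,f_2,f_3\}$ otherwise. Sullivan and Wenger conjectured that, for $n_1$ large compared to $n_3$,
\begin{equation}\label{conj}
\sat=f_3-3\ell m-3\ \text{ if } q=0<d,\qquad \sat=f_1-3(\ell-1)(m-1)\ \text{ if }q>0.
\end{equation}

In Section~\ref{s2} we give constructions. They refute the second conjecture whenever $q\ge3$, and the first for $K_{m+1,m,m}$ with $m\ge2$, in both cases by a linear amount. In Section~\ref{s3} we show that $\sat=f+O(\sqrt{n_1})$ for every $F$ when the parts are comparable. We also show that $\sat=(1+o(1))f$ for all ratios if $F\ne K_{m+1,m,m}$. The constructions show that neither the square root nor the exception can be removed. In Section~\ref{s4} we find the exact value for widely separated parts. Section~\ref{s5} lists what remains open.

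Two ideas are borrowed. Counting from a vertex of low degree, and enlarging a core by vertices with many neighbors in it, come from~\cite{GKS}. Joining vertices that are far apart in the low-degree subgraph is used in~\cite{CCH}.

We write $\deg_i(v)$ for the number of neighbors of $v$ in $V_i$, and $t(v)=\deg_3(v)$. Let $G$ be $F$-saturated. For each missing host edge $uv$ we fix a copy of $F$ in $G+uv$, called \emph{the copy of $uv$}. Its classes lie in distinct parts. We call them $A_i\subseteq V_i$ and write $a_i=|A_i|$. We use the following fact constantly:
\begin{equation}\label{free}
\text{a $K_{m,p}$ in $G$ has fewer than $\ell$ common neighbors.}
\end{equation}

Let $\{i,j,k\}=\{1,2,3\}$. If $u\in V_i$ has a nonneighbor in $V_j$, then the two vertices have at least $p$ common neighbors, and at least $m$ if $\deg_j(u)\le m-2$. Hence all degrees are at least $\delta$, where $\delta=2m-2$ if $q=1$ and $\delta=m+p$ otherwise. A vertex of $V_1$ of degree $\delta$ has \emph{type} $(\deg_2,\deg_3)$ equal to $(m-1,m-1)$, which requires $q\in\{1,2\}$, or to $(m,p)$ or $(p,m)$, which require $q\ne1$. With $\delta'=\delta+d$ we have $f=\delta n_1+\delta'n_2+O(n_3)$.

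\section{Constructions}\label{s2}

Theorem 2 of~\cite{SW} states that for $q\ge1$ and $n_3\ge\ell$,
\begin{equation}\label{SWb}
\sat\le f_1-3(\ell-1)(m-1).
\end{equation}

Our first three constructions have small sets $S_i\subseteq V_i$. Each $W_i=V_i\setminus S_i$ is complete to $S_j$ for $j\ne i$, and a graph $H$ of bounded degree is placed on $W_1\cup W_2\cup W_3$. To \emph{attach $A$ to $B$ with degree $r$} is to give each vertex of $A$ exactly $r$ neighbors in $B$, spread as evenly as possible over $B$.

We always take $H$ to have no $3$-cycle or $4$-cycle. To achieve this, take an edge $xy$ on such a cycle and an edge $x'y'$ of the same attachment at distance more than $4$ from it. Replacing them by $xy'$ and $x'y$ preserves the degrees and reduces the number of short cycles.

For $q=0$, the next graph is essentially Construction 1 of~\cite{SW}.

\begin{construction}\label{c1}
Let $q=0$, or let $q\ge3$ and $n_2\ge2n_3$. Take $|S_1|=|S_2|=m$ and $|S_3|=p$. Attach $W_2$ to $W_1$ with degree $d$, and $W_3$ to each of $W_1,W_2$ with degree $\ell-p$. Choose $z\in S_3$ and, for $i=1,2$, a vertex $x_i\in S_i$ and a $(p-1)$-set $P_i\subseteq S_i-x_i$. Join $S_1-x_1$ to $S_2-x_2$, join $x_1$ to $P_2$, and join $x_2$ to $P_1$. Join $S_3$ to $S_1\cup S_2$, omitting $zx_1$ and $zx_2$. If $q>0$, add $x_1x_2$.
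\end{construction}

\begin{theorem}\label{t1}
This graph is $F$-saturated. It has $f_3-3\ell m-3$ edges if $q=0$, and $f_3-\ell(m+2p)-2(p+1)q-2$ edges if $q\ge3$.
\end{theorem}

\begin{proof}
Suppose $(A_1,A_2,A_3)$ is a copy of $F$. We may assume that it does not contain both $x_1$ and $x_2$. Otherwise $q>0$ and $|A_i\cap S_i|\le p<m$ for $i=1,2$, so we can replace each $x_i$ by an unused vertex of $S_i$. Since $H$ is triangle-free, some $A_i$ lies in $S_i$. By symmetry there are three cases.

If $A_3=S_3$, then $x_1,x_2$ are unused. Whichever of $A_1,A_2$ has size $m$ contains a vertex of $H$. That vertex has at most $m-1+d<\ell$ neighbors in the other class.

If $A_2=S_2$, then $A_1\subseteq P_1\cup W_1$ and $z\notin A_3$. Whichever of $A_1,A_3$ has size $p$ contains a vertex of $H$. That vertex has at most $(p-1)+(\ell-p)<\ell$ neighbors in the other class.

If $A_2\subsetneq S_2$, then $a_2=p$, $q\ge3$, and $x_1\notin A_1$. Now $A_3$ has at least two vertices in $W_3$, so $A_1$ has exactly one vertex $x\in W_1$. Thus $a_1=m$, $a_3=\ell$, and $x$ has $\ell-p$ neighbors in $W_3$. Since $n_1\ge2n_3$, it has fewer. So the graph is $F$-free.

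Adding an edge inside $S_1\cup S_2\cup S_3$ creates a $K_{m,p}$ complete to some $W_i$. Let $u\in W_1$, $v\in W_2$, $w\in W_3$. Adding $uv$ creates $F$ with $A_2=S_2-x_2+v$, $A_3=S_3$, and $A_1$ consisting of $u$ and the neighbors of $v$ in $V_1-x_1$. Adding $uw$ creates $F$ with $A_2=S_2$, $A_3=S_3-z+w$, and $A_1$ consisting of $u$, $P_1$, and the neighbors of $w$ in $W_1$. The edge $vw$ is symmetric. Finally, the number of edges is
\begin{equation}\label{count}
\delta(n_1-m)+\delta'(n_2-m)+2(\ell+q)(n_3-p)+\big[(m-1)^2+2(mp-1)+2(p-1)\big],
\end{equation}
plus one if $q>0$.
\end{proof}

\begin{construction}
Let $q\ge3$. Take $|S_1|=|S_3|=p$ and $|S_2|=m$, with $x_1\in S_1$, $x_2\in S_2$, $z\in S_3$. Join the three sets completely, omitting $x_1x_2$ and $x_2z$. Join a $(q-1)$-set $T\subseteq W_3$ to all of $W_2$. To form $H$, attach $W_2$ to $W_1$ with degree $\ell-p-1$, attach $W_3$ to $W_1$ with degree $\ell-p$, and attach the smaller of $W_2$ and $W_3\setminus T$ to the other with degree $d$.
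\end{construction}

\begin{theorem}\label{t2}
This graph is $F$-saturated and has $f_2+O(1)$ edges.
\end{theorem}

\begin{proof}
Suppose $(A_1,A_2,A_3)$ is a copy of $F$ with $a_1\ge m$. Then $A_1$ has two vertices in $W_1$, so $A_2\cup A_3$ has at most one vertex in $H$. Hence $a_3=p$. If $A_2$ contains $v\in W_2$, then $A_3=S_3$, $x_2\notin A_2$, and $a_1=\ell>\deg_1(v)$. Otherwise $A_2=S_2$ and $a_1=\ell$, and $A_3$ contains a vertex of $W_3$. That vertex has only $\ell-1$ neighbors in $V_1-x_1$.

Suppose instead that $a_1=p$, so $A_3$ meets $W_3\setminus T$. If $A_1$ contains $x\in W_1$, then $A_2=S_2$ and $a_3=\ell$. But $x$ has at most $\ell-1$ neighbors in $V_3-z$. Otherwise $A_1=S_1$ and $x_2\notin A_2$. The class of size $m$ then contains a vertex of $W_2\cup(W_3\setminus T)$, which has at most $m-1+d$ neighbors in the other class. So the graph is $F$-free.

Adding $x_1x_2$ or $x_2z$ violates \eqref{free}. For $u\in W_1$, $v\in W_2$, $w\in W_3$, the edges $uv$ and $uw$ create $F$ as in Theorem~\ref{t1}, using $S_1$ in place of $S_1-x_1$ and $P_1=S_1-x_1$, respectively. If $vw$ is missing, one of its ends has $d$ neighbors in that attachment. These neighbors form $F$ with $S_1$, $S_2-x_2+v$, and $(S_3\cup T)+w$. The edge count is immediate.
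\end{proof}

Since $f_2=f_1-(q-2)n_1+2n_3$, the second conjecture in \eqref{conj} fails for $q\ge3$. For $q\ge5$ the bound \eqref{SWb} is not asymptotically sharp even in $K_{n,n,n}$.

\begin{construction}
Let $q=2$, $d\ge2$, and $n_1=n_2=n_3=n$. Take $|S_i|=m-1$, join these sets completely, and let $H$ be $d$-regular between each two parts. Let $r=\lfloor c\sqrt n\rfloor$ for a small constant $c>0$.

Choose edges $u_1v_1,\dots,u_rv_r$ of $H$, with $u_i\in W_1$ and $v_i\in W_2$, at mutual distance more than $4$ in $H$. Let $x_j\in W_1$ be another neighbor of $v_j$. Call all $u_i,v_j,x_j$ \emph{special}. For $i,j\le r$ choose disjoint $(d+1)$-sets $Y_{ij}\subseteq W_3$ whose vertices have no special $H$-neighbor and, pairwise, no common $H$-neighbor.

Fix $s\in S_1$ and distinct $z,z'\in S_2$. Delete the edges $u_iv_i$. For $y\in Y_{ij}$, replace $ys$ and one edge from $y$ to $W_1$ by $yu_i$ and $yx_j$. Also replace $yz$ or $yz'$ by $yv_j$, making both choices within each $Y_{ij}$.
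\end{construction}

\begin{theorem}\label{t3}
If $m\ge3$ and $\ell\ge m+2$, then $\sat(K_{n,n,n},K_{\ell,m,m-2})\le f-\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
The graph has $f_1-3(\ell-1)(m-1)-r$ edges, and here $f=f_1$. Vertices of $W_1$ and $W_2$ have at most $\ell-1$ neighbors in $V_2$ and $V_1$, respectively. Vertices of $W_3$ have exactly $\ell-1$ neighbors in each of $V_1,V_2$. So a copy of $F$ has $a_3=\ell$, and its class $M$ of size $m$ has $d+1$ common neighbors in $W_3$.

It follows that $M$ consists of special vertices and vertices of $S_1\cup S_2$, and that it lies in the neighborhood of a vertex of some $Y_{ij}$. This forces $M=M_{ij}:=S_1-s+u_i+x_j$ and $A_3=S_3\cup Y_{ij}$. These two sets have only $p-1$ common neighbors, namely $S_2-z-z'$. So the graph is $F$-free.

Adding $u_iv_j$ supplies the $p$th common neighbor $v_j$. Any other missing edge joins a vertex $w\in W_i$ to a part $V_j$ in which $w$ has $\ell-1$ neighbors, and we may choose the notation so that $i=3$ if the edge meets $V_3$. The $\ell$ resulting neighbors form $F$ with $S_i+w$ and $p$ neighbors of $w$ in the third set $S_k$.
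\end{proof}

\begin{construction}
Let $F=K_{m+1,m,m}$ with $m\ge2$, and let $n_1/n_3$ be large. Take $m$-sets $S_2\subseteq V_2$ and $S_3\subseteq V_3$, joined completely except for one edge $x_2z$ with $x_2\in S_2$. Take $B\subseteq V_1$ of least order with $\binom{|B|}m\ge n_2$. Let $W_1=V_1\setminus B$, and $W_i=V_i\setminus S_i$ for $i=2,3$.

Join $S_2$ to $W_1\cup W_3$, join $S_3$ to $W_1\cup W_2$, and join $B$ to $V_3\cup(S_2-x_2)$. Join each $v\in W_2$ to an $m$-set $Y(v)\subseteq B$, using distinct sets for distinct vertices. Give each vertex of $W_3$ its own $m$ neighbors in $W_1$.
\end{construction}

\begin{theorem}\label{t4}
For $m\ge2$ and $n_1/n_3$ large, $\sat(K_{n_1,n_2,n_3},K_{m+1,m,m})\le2m(n_1+n_2)+O(n_2^{1/m}n_3)$.
\end{theorem}

\begin{proof}
If a copy of $F$ contains $v\in W_2$, then $A_1=Y(v)$ and $A_3=S_3$, and these sets have only $m$ common neighbors. Otherwise $A_2=S_2$, so $A_1\subseteq W_1$ and $z\notin A_3$. Then $A_3$ meets $W_3$, so $a_1=m$. Hence $A_3$ has two vertices of $W_3$, which is impossible.

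Joining $v\in W_2$ to a new neighbor $y$ creates $F$ on $Y(v)\cup(S_2-x_2)\cup S_3\cup\{v,y\}$. Joining $u\in W_1$ to $w\in W_3$ creates $F$ on $S_2$, $S_3-z+w$, and the neighbors of $w$ in $W_1$ together with $u$. So adding at most $|B|+1$ edges at $x_2$ makes the graph saturated.
\end{proof}

When $n_3=o(n_2^{1-1/m})$, this bound is $f-(1-o(1))n_2$, which refutes the first conjecture in \eqref{conj}.

\section{The asymptotic saturation number of $K_{\ell,m,p}$}\label{s3}

\begin{theorem}\label{main}
Fix $\ell\ge m\ge p\ge1$.
\begin{enumerate}
\item[(a)] For every fixed $K\ge1$, if $n_1\le Kn_3$, then $f-O(\sqrt{n_1})\le\sat\le f+O(1)$.
\item[(b)] If $F\ne K_{m+1,m,m}$, then $\sat=(1+o(1))f$ as $n_3\to\infty$, uniformly in $n_1\ge n_2\ge n_3$.
\end{enumerate}
\end{theorem}

The bound $\sat\le f+O(1)$ holds for all ratios by \eqref{SWb} and Theorems~\ref{t1} and~\ref{t2}. Here we use that $f=f_1$ for $q\in\{1,2\}$, and that $f_3>f_2$ when $q\ge3$ and $n_2<2n_3$. By Theorem~\ref{t3}, part (a) gives
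\[\sat(K_{n,n,n},K_{\ell,m,m-2})=3(\ell+m-2)n-\Theta(\sqrt n)\qquad(\ell\ge m+2\ge5).\]

For the lower bound in (a), let $G$ be saturated with $e(G)\le f$, let $n=n_1\le Kn_3$, and let $L=\lceil6\ell K\rceil$. The \emph{closure} of a vertex set is obtained by repeatedly adding a vertex with at least $L$ neighbors in the current set.

We build sets $B\subseteq X$, and use the following terms relative to them. Let $v\in V_i\setminus X$ and $\{i,j,k\}=\{1,2,3\}$.
\begin{itemize}
\item $v$ is \emph{rich} toward $j$ if it has at least $m$ neighbors in $B\cap V_j$. It is \emph{thin} toward $j$ if it has at most $m-2$ neighbors in $X\cap V_j$.
\item $v$ is an \emph{$\alpha$-payer} toward $j$ if it has $\ell-1$ neighbors in $V_j$, each in $X$ or not thin toward $i$, of which at most $m-1$ are in $B$.
\item $v$ is a \emph{$\beta$-payer} toward $j$ if it is rich toward $k$ and has $\ell-p-s$ neighbors in $V_j\setminus B$, each in $X$ or rich toward $k$. Here $s=d$ if $v$ has at least $\ell$ neighbors in $B\cap V_k$, and $s=0$ otherwise.
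\end{itemize}
For each ordered pair $(i,j)$ consider four \emph{families} in $V_i\setminus X$: all vertices, those that are not payers of either kind toward $j$, those that are not $\beta$-payers toward $j$, and those that are not rich toward $k$.

Let $B_0=\varnothing$, and let $X_0$ be the closure of the set of vertices of degree above $\sqrt n$. In round $r$, choose a \emph{sample} from each family that is nonempty relative to $(X_r,B_r)$. Form $B_{r+1}$ by adding to $B_r$ the neighbors of the samples in $X_r$. Let $X_{r+1}$ be the closure of the union of $X_r$, the samples, their neighbors, and all vertices whose neighborhood in $B_{r+1}$ contains a $K_{m,p}$. Stop when every currently nonempty family has been sampled in $T=2L+L(L+\ell^2)+1$ earlier rounds. Call the final sets $X$ and $B$.

There are $O(1)$ rounds, so $|B|=O(1)$. By \eqref{free}, only $O(\sqrt n)$ vertices enter $X$ other than by closure. Thus
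\begin{equation}\label{core}
e(G[X])\ge L|X|-O(\sqrt n).
\end{equation}
If $X$ contains a whole part, we are done, since $Ln_3\ge f$. So assume it does not.

\begin{lemma}\label{sample}
Let $v\in V_j\setminus X$, and fix a family for $(i,j)$ that is nonempty at the end. Then $v$ has at least $p$ neighbors in $B\cap V_k$. Moreover, one of the following holds, where ``payer'' and ``thin'' refer to the pair $\{i,j\}$ and samples are judged in their own round.
\begin{enumerate}
\item[(a)] $v$ is an $\alpha$-payer. In addition, it has $\ell^2$ neighbors in $V_i\setminus X$, or it has $\ell-1$ neighbors in $V_i$ that each lie in $X$ or have $m-1$ neighbors in $B\cap V_j$.
\item[(b)] $v$ is not thin, and some sample of the family is an $\alpha$-payer.
\item[(c)] $v$ and some sample of the family are both rich toward $k$, and one of the two is a $\beta$-payer.
\end{enumerate}
\end{lemma}

\begin{proof}
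Discard the fewer than $2L$ rounds in which $v$ has a neighbor in $X_{r+1}\setminus X_r$ or in $B_{r+1}\setminus B_r$. In a remaining round the sample $u$ is not adjacent to $v$. In the copy of $uv$ we have $A_k\subseteq X_{r+1}$, hence $A_k\subseteq X_r$, hence $A_k\subseteq B_{r+1}$, and hence $A_k\subseteq B_r$. This proves the first assertion.

If $v$ has $\ell^2$ neighbors in $V_i\setminus X$ that are not thin, then (a) holds. Otherwise let $Z$ be the set of its neighbors in $V_i$ that are in $X$ or not thin, so $|Z|<L+\ell^2$. For each $z\in Z$, there are at most $L$ rounds in which $z\notin X_r$ and $z$ has a neighbor in $X_{r+1}\setminus X_r$. Discard these too, and take a remaining round $r$ with sample $u$. Note that neither $N(v)\cap B$ nor $N(u)\cap B_r$ contains a $K_{m,p}$.

Suppose $a_k>p$. Then $a_k\ge m$, and one of $u,v$ lies in a class of size $p$. That vertex is adjacent to all but one vertex of the third class, and at most $p-1$ of these neighbors lie in $B$ (in $B_r$, if the vertex is $u$). So it is a $\beta$-payer, and (c) holds.

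Suppose $a_k=p$. Then $A_i-u\subseteq Z$, so the choice of $r$ gives $A_i-u\subseteq X_r$ or $A_j-v\subseteq X_r$. In the second case $A_j-v\subseteq B_{r+1}$. If $a_i=\ell$, then the set $A_i-u$ shows that (a) holds.

Otherwise $a_j=\ell>m$. If $A_j-v\subseteq B_{r+1}$, each vertex of $A_i-u$ has a $K_{m,p}$ in its neighborhood in $B_{r+1}$. It therefore lies in $X_{r+1}$, and so in $X_r$. Thus $A_i-u\subseteq X_r$ in both cases. Hence $v$ is not thin, and $A_j-v$ shows that $u$ is an $\alpha$-payer.
\end{proof}

We now distribute the edges outside $G[X]$ among the vertices outside $X$. An edge with one end in $X$ goes to its other end. A vertex with at least $\ell$ neighbors in $B\cap V_k$ moves $d$ units from its account toward $k$ to its other account. To allow for this, we never count more than $m$ edges to $B$ in one account. A $\beta$-payer thus has $\ell-p$ \emph{items}, each of which is a moved unit or one of the edges in its definition.

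\begin{lemma}\label{pair}
For each pair $\{i,j\}$, the sets $V_i\setminus X$ and $V_j\setminus X$ can be named $U$ and $V$, and the edges between them divided, so that the following holds. Give vertices of $U$ the quota $m-1$ and vertices of $V$ the quota $\ell-1$.

A vertex that is rich toward the other side receives at least its quota plus one. A vertex receiving less than its quota, called \emph{short}, lies in $U$, is thin toward $V$, and is rich toward $k$. If there is a short vertex, then all of $V$ is rich toward $k$, and one of the following holds.
\begin{enumerate}
\item[(i)] Short vertices receive at least $p$. Vertices of $V$ receive at least $\ell$, and at least $\ell+q$ if rich toward $U$.
\item[(ii)] Short vertices receive at least $p+1$, and some vertex of $V$ is not rich toward $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{sample}, every vertex has at least $p$ neighbors in $B$ in each other part. In particular, thin vertices exist only if $q\ge2$.

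{\bf Case 1:} {\it One side, which we call $V$, consists of $\beta$-payers.} Give an edge $uv$ to $v\in V$ if $u$ is rich toward $k$, and to $u$ otherwise. Each $v$ receives its items and its edges to $B$, as (i) requires. A thin $u$ that is not rich toward $k$ keeps all its edges, and it is an $\alpha$-payer by Lemma~\ref{sample}. The other claims follow by counting edges to $X$.

{\bf Case 2:} {\it Both sides contain a vertex that is not a $\beta$-payer.} If one side contains a nonpayer, then Lemma~\ref{sample} shows that the other consists of payers. So let $V$ be a side consisting of payers. Give $uv$ to $v$ if $u$ is not thin. If $u$ is thin, it takes the share $q/(\ell-p)$ when $v$ has at least $m-1$ neighbors in $B$ in the part containing $U$, and the share $1/(\ell-p)$ otherwise. The rest goes to $v$.

An $\alpha$-payer $v$ keeps all the edges in its definition. It receives at least $\ell-1$, and at least $m+d$ if rich toward $U$. A $\beta$-payer $v$ loses at most $q$ from its items in the first situation, and at most $1$ in the second. Together with its edges to $B$, it too receives at least $\ell-1$, and at least $\ell$ if rich toward $U$.

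A vertex of $U$ that is not thin is satisfied by its edges to $X$. Let $u$ be thin. If it satisfies Lemma~\ref{sample}(a), it receives at least $\ell^2/(\ell-p)$, or at least $p+(\ell-1-p)q/(\ell-p)\ge m-1$. Otherwise, that lemma shows that $u$ is a $\beta$-payer and that all of $V$ is rich toward $k$. Then $u$ receives at least $p+1$, and at least $p+q$ if all of $V$ is rich toward $U$. This gives (ii).
\end{proof}

The next lemma handles the additional range needed for part (b).

\begin{lemma}\label{skew}
Let $F\ne K_{m+1,m,m}$, $n_1=O(n_2)$, $n_3=o(n_2)$, and $n_3\to\infty$. Then every $F$-saturated $G$ has $e(G)\ge\delta n_1+\delta'n_2-o(n_1)$.
\end{lemma}

\begin{proof}
Assume $e(G)=O(n)$, where $n=n_1$, and let $D=\lfloor\frac14\log_2n_3\rfloor$. In this proof, $X$ consists of $V_3$ and all vertices of degree above $D$, so $|X|=o(n)$. Call the other vertices \emph{light}. For light $x$, let $g(x)$ be its number of neighbors in $X\setminus V_3$, and let $h(x)=g(x)+t(x)$.

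There is a set $W(x)$ of at least $\sqrt{n_3}$ nonneighbors $w\in V_3$ for which the copies of $xw$ share the class $A(x)$ that contains neither $x$ nor $w$. Thus $A(x)\subseteq N(x)\cap X$. Hence $g(x)\ge p$, and $g(x)\ge m$ if $t(x)\le m-2$. Call a light $x$ \emph{weak} if $h(x)<\delta$. This forces $t(x)=m-1$ and $g(x)\le m-2$.

Let $s(x)$ be $t(x)$ plus the number of neighbors of $x$ in $V_1\cup V_2$ that are not weak. Call $x$ \emph{low} if $s(x)<\delta'$. Let $U,V$ be the light vertices of $V_1,V_2$, in either order. Then
\begin{equation}\label{score}
e(G)\ge\sum_{v\in V}s(v)+\sum_{u\in U\text{ not weak}}h(u)+\sum_{u\in U\text{ weak}}\deg(u).
\end{equation}
So we are done unless each side has at least $n^{3/4}$ low vertices.

Take low vertices $u,v$ on opposite sides that are \emph{far}, meaning at distance more than $3$ in $G-X$. In the copy of $uv$, their classes cannot both contain further light vertices. Name them so that the class of $v$ is no larger than that of $u$. Let $Y$ and $Q$ be the classes of $u$ and $v$ with these vertices removed. If $y\in Y$ is light, then $Q\subseteq X$, so $t(y)\ge m$ or $g(y)\ge m-1$. Thus no vertex of $Y$ is weak.

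If $a_3>p$, then $s(v)\ge\ell+m-1\ge\delta'$ when $q\ge1$, and $s(v)\ge h(v)\ge m+\ell=\delta'$ when $q=0$. Hence $a_3=p$ and $s(v)\ge\ell-1+t(v)$. It follows that $q\ne1$, $t(v)=p$, and $s(v)=\delta'-1$, and that $Y=Y(v)$ is the set of all non-weak neighbors of $v$ in $V_1\cup V_2$. Call such a $v$ \emph{critical}, and let $Z(v)=N(v)\cap V_3$. Since $F\neq K_{m+1,m,m}$, each copy of $vw$ with $w\in V_3$ has $a_3=p$. As $A(v)\subseteq Y(v)$, we get $|A(v)|=m<\ell$.

Fix a critical $v$, and let $V$ be its side. We claim that $t(u)>p$ for all $u\in U$. This is clear for weak $u$. Any other $u$ is complete to $Z(v)$, since it is in $Y(v)$ or is not adjacent to $v$.

The copies of $vw$ for $w\in W(v)$ give $(\ell-1)$-sets complete to $A(v)$. By \eqref{free}, each such set arises for fewer than $\ell$ vertices $w$. So $A(v)$ has more than $D+\ell$ common neighbors in the part of $v$, and fewer than $\ell$ of them are complete to $Z(v)$. Thus $u$ has a nonneighbor there that is not complete to $Z(v)$. Their $p$ common neighbors prove the claim. Consequently $U$ has no critical vertex, and every low vertex of $V$ is critical.

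Next let $v$ be critical, with a copy in which $Q\subseteq X$, and let $u\in U$ be complete to $Q$. Since $A(v)$ is complete to $Q$, only $O(1)$ vertices of $W(v)$ have $p$ neighbors in $Q$. So all but $O(D)$ of them have a common neighbor with $u$ outside $Q$. One of these common neighbors has degree above $D$. Hence $g(u)\ge m$ and $h(u)\ge\delta+1$.

This applies to every light vertex of $Y(v)$, for every critical $v$. It also applies to every low $u\in U$. Indeed, pair $u$ with the far low vertices $v$. If $Q$ contains a light vertex $y$, then $y\in N(u)$, $A(v)\subseteq N(y)$, and $Z(v)\subseteq N(u)$. By \eqref{free}, this happens for at most $\ell D4^D=o(n^{3/4})$ vertices $v$.

Let $U_0=\{u\in U:h(u)=\delta\}$, and let $V'$ be the set of vertices of $V$ that are not low. By the last paragraph, each $u\in U_0$ has at least $d$ non-weak neighbors in $V'$. So $\sum_{V'}s\ge\delta|V'|+d|U_0|$, and also $\sum_{V'}s\ge\delta'|V'|$. Averaging with weights $1/d$ and $1-1/d$ gives $\sum_{V'}s\ge(\delta'-1)|V'|+|U_0|$.

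Weak vertices of $U$ are not low, so they have degree at least $\delta+1$. Now \eqref{score} yields $e(G)\ge(\delta+1)|U|+(\delta'-1)|V|$. This suffices because $d\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (a), it suffices by \eqref{core} to find $c_1,c_2,c_3\le L$ with $\sum c_in_i\ge f$ such that each vertex of $V_i\setminus X$ receives at least $c_i$. However the sides are named in Lemma~\ref{pair}, the quotas contribute at least $f_1$ to $\sum c_in_i$. If $q=0$, every vertex is rich in both directions, which gives $f_1+2(n_1+n_2+n_3)=f_3$. If $q\ge1$ and no vertex is short, we have $f_1$.

Otherwise $q\ge2$. A short vertex gains one in its other account. So it loses at most $q-2$ in total under (i), and at most $q-3$ under (ii). If the side $U$ of a pair has a short vertex, then the side $V$ is rich toward the third part and has no short vertex in either of its pairs. So at most two parts contain short vertices.

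Suppose exactly one does, and choose a pair containing a short vertex, of kind (i) if possible. Each vertex on its side $V$ gains $2$ under (i) and $1$ under (ii). We obtain $f_1-(q-2)n_1+2n_3=f_2$, or $f_1-(q-3)n_1+n_3\ge f_2$.

Suppose two parts contain short vertices. The third is then rich in both directions, so both of its pairs are of kind (i). We obtain $f_1-(q-2)(n_1+n_2)+2(q+1)n_3=f_3$.

For (b), pass to a subsequence along which $n_1/n_2$ and $n_2/n_3$ each are bounded or tend to infinity. If $n_1/n_2\to\infty$, use $e(G)\ge\delta n_1$. Otherwise use (a) or Lemma~\ref{skew}.
\end{proof}

\section{The exact value for widely separated parts}\label{s4}

\begin{theorem}\label{exact}
Let $F\ne K_{m+1,m,m}$. There is $C=C(\ell)$ such that if $n_3\ge C$, $n_2\ge Cn_3$, and $n_1\ge Cn_2$ (with $n_1\ge Cn_2^{2m}$ in case $\ell=m+1$), then
\[\sat=\begin{cases}f_3-3\ell m-3&\text{if }q=0,\\ f_1-3(\ell-1)(m-1)&\text{if }q\in\{1,2\},\\ f_3-\ell(m+2p)-2(p+1)q-2&\text{if }q\ge3.\end{cases}\]
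\end{theorem}

The upper bounds are \eqref{SWb} and Theorem~\ref{t1}. Let $G$ be a minimum saturated graph. Implicit constants in this section depend only on $\ell$, not on $C$. We have
\begin{equation}\label{rough}
\sum_{x\in V_1}(\deg(x)-\delta)+e(G[V_2\cup V_3])=O(n_2).
\end{equation}
So at least half of $V_1$ has degree $\delta$, and at least half of $V_3$ has $\deg_2=O(n_2/n_3)$.

\begin{lemma}\label{type}
If $q\ge2$, no vertex of $V_1$ has type $(p,m)$.
\end{lemma}

\begin{proof}
Let $u$ have this type. For $v\in V_2\setminus N(u)$, the copy of $uv$ has $(a_1,a_2,a_3)=(\ell,p,m)$, so $t(v)\ge m$. Mark the edges from $v$ to $A_1-u$.

Each $x\in V_1$ has at least $\delta-1$ unmarked edges. Equality forces $x$ to have exactly $p-1$ unmarked edges to $V_2$ and no neighbor in $V_3\setminus N(u)$. Fix $w\in V_3\setminus N(u)$ with $\deg_2(w)=O(n_2/n_3)$. Each such $x$ has $p$ common neighbors with $w$, so it has a marked edge to a neighbor of $w$. There are therefore $O(n_2/n_3)$ such $x$. Hence $e(G)\ge\delta n_1+(\ell+m-1)n_2-O(n_2/n_3)$, which is too large.
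\end{proof}

Fix $u\in V_1$ of degree $\delta$. If $\ell=m+1$, choose it so that $\ell$ vertices share its neighborhood, which then contains no $K_{m,p}$. For $i=2,3$, let $S_i=N(u)\cap V_i$ and $W_i=V_i\setminus S_i$.

For $v\in W_2$, the copy of $uv$ has class sizes $(\ell,m,p)$. Write its classes as $Y(v)+u$, $Q(v)+v$, and $Z(v)$. For $w\in W_3$, the copy of $uw$ has sizes $(\ell,p,m)$ if $u$ has type $(m-1,m-1)$, and $(\ell,m,p)$ if $u$ has type $(m,p)$. Write its first class as $Y_1(w)+u$.

An edge $xv$ with $x\in V_1$ and $v\in W_2$ is \emph{bound} if $x\in Y(v)$. It is \emph{spare} if it is not bound and $\deg_2(x)\ge m$. A vertex of type $(m-1,m-1)$ lies in no copy, except as an end of the added edge.

\begin{proof}[Proof of Theorem~\ref{exact} for $q=1$]
Here $|S_2|=|S_3|=p$. So $S_2$ is complete to $V_3$, $S_3$ is complete to $V_2$, and all sets $Y(v)$ and $Y_1(w)$ are complete to $N(u)$. Hence at least $\delta n_1+(\ell-1)(|W_2|+|W_3|)$ edges meet $V_1$. A further $p(n_2+n_3)-p^2$ edges of $G[V_2\cup V_3]$ meet $S_2\cup S_3$.

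Only $O(n_3)$ edges are left over. So some $v\in W_2$ has $t(v)=p$ and has no neighbor in $V_1\setminus Y(v)$ of degree above $\delta$. If $\ell>m$, each copy of $vw$ with $w\in W_3$ has $a_1<\ell$ and $a_3\le m$, so $a_2=\ell$. Thus each $w\in W_3$ has at least $d$ neighbors in $W_2$. Adding these $d|W_3|$ edges gives the claimed total.
\end{proof}

From now on $q\ne1$, so $\delta=m+p$ and $\delta'=\ell+p$. If $y\in V_1\cup V_2$ has $t(y)\le p$, then each copy of $yw$ with $w\in V_3$ has $a_3=p$.

For $x\in V_1$, let $\sigma(x)$ count its spare edges, and let $\varepsilon(x)+\delta$ count its edges that are not bound. Then $\varepsilon(x)\ge-1$. Equality means that $x\in Y(v)$ for some $v$, and that the unbound edges at $x$ go precisely to $Q(v)\cup Z(v)$. We then call $x$ \emph{deficient}. If $\sigma(x)>0$, then $x$ has at least $m$ unbound edges to $V_2$, so $\varepsilon(x)\ge t(x)-p$.

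Let $R$ consist of $S_3$ and the neighbors in $V_3$ of all $x\in V_1$ with $t(x)\le p$. Then $|R|=O(1)$. Indeed, by \eqref{rough} only $O(1)$ such $x$ have $\deg_2(x)>n_2/2$. For the others, every neighbor in $V_3$ is adjacent to half of $V_2$, and there are $O(1)$ such vertices.

\begin{lemma}\label{spare}
Let $v\in W_2$.
\begin{enumerate}
\item[(a)] If $q\ge2$, any $m$ vertices of $Y(v)$ have $O(1)$ common neighbors in $V_3$.
\item[(b)] If $t(v)=p$, then all but $O(1)$ vertices of $V_3$ have a neighbor joined to $v$ by a spare edge.
\item[(c)] If $x$ is deficient and $w\in W_3$, then some neighbor $v'$ of $w$ is bound to $x$ and has a spare edge to a neighbor of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex of $W_3$ has $p$ neighbors in $Q(v)$ when $q\geq2$, so (a) follows from \eqref{free}.

For (b), we must show that $A_1\subseteq Y(v)$ holds in the copy of $vw$ for only $O(1)$ vertices $w$. For $q\ge2$, use (a). For $q=0$, such a copy has $a_1=m<\ell=a_2$. Both $A_1$ and $W_2$ are complete to $S_3$, so $A_1$ has $O(1)$ common neighbors in $V_2$. Thus there are $O(1)$ choices for $(A_1,A_2-v)$, and \eqref{free} applies.

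For (c), consider the copy of $xw$. The set $A_2\setminus S_2$ is nonempty, and its vertices are bound to $x$. If none of them has a spare edge to $A_1$, then $A_1\subseteq Y(v')$ and $Z(v')=N(x)\cap V_3$ for each $v'\in A_2\setminus S_2$. Then $A_1$, $A_2$, and $N(x)\cap V_3$ form $F$ in $G$.
\end{proof}

Given $X\subseteq V_1$ and $J\subseteq V_3\setminus R$, define charges as follows. Start with $\varepsilon(x)$ on $x\in V_1$, with $t(v)-p-1$ on $v\in W_2$, and with $t(y)$ on $y\in S_2$. Each $x\in X$ sends $1$ along each of its spare edges. Let $s(v)$ be the amount that $v$ receives. Put $j(v)=|N(v)\cap J|$ if $s(v)>0$, and $j(v)=0$ otherwise. Each $v$ then sends $j(v)/\ell$ to every vertex of $Y(v)$.

The final charges $\varphi$ are multiples of $1/\ell$ and satisfy
\begin{gather*}
\sum\varphi=e(G)-\delta n_1-\delta'|W_2|=O(n_3),\qquad\varphi(x)\ge t(x)-\delta\quad(x\in V_1),\\
\varphi(v)=t(v)-p-1+s(v)-(1-1/\ell)j(v)\quad(v\in W_2).
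\end{gather*}
Also $\varphi(x)\ge\varepsilon(x)$ for $x\notin X$, and $t(v)\ge p+j(v)$.

\begin{lemma}\label{charge}
There are $X$ and $J$ of size $O(1)$ such that $\varphi\ge0$ outside $X$. This remains true when $X$ is enlarged.
\end{lemma}

\begin{proof}
For $w\in V_3\setminus R$, let $\Gamma(w)$ be its set of neighbors $x\in V_1$ with $\sigma(x)>0$. Let $T\ge\ell$ be a constant exceeding the number of exceptions in Lemma~\ref{spare}(b). Let $J$ consist of $T$ vertices with the smallest $|\Gamma(w)|$, let $D$ be the largest of these sizes, and let $X=\bigcup_{w\in J}\Gamma(w)$.

By Lemma~\ref{spare}(b), $s(v)\ge1$ whenever $t(v)=p$. By Lemma~\ref{spare}(c), each deficient vertex receives at least $T/\ell\ge1$. So $\varphi\ge0$ outside $X$, and likewise for any larger set.

Each $x\in\Gamma(w)$ has $t(x)>p$. If it is outside $X$, then $\varphi(x)\ge t(x)-p\ge t(x)/(p+1)$. Hence
\[O(n_3)=\sum\varphi\ge\frac1{p+1}\sum_{w\notin R}|\Gamma(w)|-\delta|X|\ge\frac{D(n_3-O(1))}{p+1}-\delta TD.\]
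Thus $D=O(1)$.
\end{proof}

Call $v\in W_2$ \emph{plain} if $\varphi(v)=0$ and every unbound edge from $v$ to $V_1$ is a spare edge to $X$ or ends at some $x\notin X$ with $\varepsilon(x)\le0$. All but $O(n_3)$ vertices of $W_2$ are plain. A plain $v$ has $(t(v),s(v))=(p,1)$ or $(p+1,0)$.

Let $Y^*(v)$ be $Y(v)$ together with the spare neighbor of $v$ in $X$, if there is one. By Lemma~\ref{type}, any other neighbor $x\in V_1$ of a plain $v$ has $t(x)\le p$ or has type $(m-1,m-1)$. In particular, $A_1\subseteq Y^*(v)$ in the copy of $vw$ whenever $w\notin R$.

\begin{proof}[Proof of Theorem~\ref{exact} for $q=0$ and $q\ge3$]
Here $u$ has type $(m,p)$. So $S_2$ is complete to $W_3$, and $Z(v)=S_3$ for all $v\in W_2$. Call $y\in V_1\cup V_2$ \emph{narrow} if $q=0$ or $t(y)\le m-2$. A narrow vertex has $m$ common neighbors with each of its nonneighbors in $V_3$.

{\bf Step 1: the set $S_1$.} Plain vertices are narrow. So for each plain $v$, some $m$-subset of $Y^*(v)$ has $\Omega(n_3)$ common neighbors in $V_3$. Only $O(1)$ vertices of $V_1$ have $t=\Omega(n_3)$. Hence one $m$-set $S_1$ lies in $Y^*(v)$ for all $v$ in a set $\mathcal P$ of $\Omega(n_2)$ plain vertices.

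By \eqref{free}, $S_1$ is not complete to $S_3$. So each $v\in\mathcal P$ has $t(v)=p$ and $S_1-x_1\subseteq Y(v)$, where $x_1\in X$ is the unique vertex of $S_1$ not complete to $S_3$.

Let $W_1=V_1\setminus S_1$. For $i=1,2$, call a vertex of $W_i$ \emph{full} if it is complete to $S_{3-i}$. Each $x\in W_1$ has at most $\delta$ unbound edges to $\mathcal P$. It is therefore bound or nonadjacent to some vertex of $\mathcal P$, and so it is complete to $S_3$. Applying \eqref{free} to $S_1-x_1+x$ and $S_3$ shows that
\begin{equation}\label{few}
\text{each $x\in W_1$ has fewer than $\ell$ full neighbors in $W_2$.}
\end{equation}

Consider the vertices $x\in W_1$ with a bound edge and a neighbor in $W_3$. Only $O(n_3)$ of them have $\varepsilon(x)>0$. The others have $t(x)=p+1$ and just $m-1$ unbound edges to $V_2$. They are narrow, so each is bound to a neighbor of every $w\in V_3$ that it misses. Using two vertices $w\in W_3$ with $\deg_2(w)=O(n_2/n_3)$, we see that there are $O(n_2/n_3)$ of them.

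By \eqref{few}, some $v_0\in\mathcal P$ is bound to none of these vertices. For every $w\in W_3$, the copy of $v_0w$ then has $A_1=S_1$, $a_2=\ell$, and $a_3=p$.

{\bf Step 2: narrow vertices are full.} For $i=1,2$, let $P_i$ be the set of vertices of $S_i$ complete to $S_{3-i}$. As $W_3$ is complete to $S_1\cup S_2$, we have $|P_i|\le p-1$. The copies of $uw$ and $v_0w$ show that each $w\in W_3$ has at least $\ell-1-|P_i|$ full neighbors in $W_i$.

Define the \emph{surplus} of $y$ to be $\varphi(y)$, reduced by its number of neighbors in $W_3\setminus J$ if $y$ is full or lies in $S_1\cup S_2$. A full $x\in W_1\setminus X$ has surplus at least $\sigma(x)$. A full $v\in W_2$ has a spare edge to $x_1$, and hence nonnegative surplus. So surpluses are nonnegative outside $X\cup S_1$, and at least $-\delta$ there. Since $\sum\varphi\le2(\ell+q)n_3+O(1)$, we conclude that $|P_1|=|P_2|=p-1$ and that the total surplus is $O(1)$.

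A full $y\in W_i$ has fewer than $\ell$ neighbors in $W_3$, by \eqref{free} applied to $P_i+y$ and $S_{3-i}$. The surplus bound controls the other vertices, so $t(y)=O(1)$ throughout $W_1\cup W_2$. It also shows that only $O(1)$ vertices $x$ have both $\sigma(x)>0$ and $t(x)>p$.

Let $v\in W_2$ be narrow. The copies of $vw$ with $w\notin R$ have only $O(1)$ possible classes $A_1$. One of these has $\Omega(n_3)$ common neighbors in $V_3$, so it is $S_1$. Thus $v$ is full. A vertex of $W_2$ that is not full therefore has $t\ge m-1\ge p+2$ and positive surplus, so there are $O(1)$ of them.

By \eqref{few}, each $x\in W_1$ now has $O(1)$ neighbors in $W_2$. So some nonneighbor $w\in W_3$ of $x$ has no common neighbor with it in $W_2$. If $x$ is narrow, it is therefore full. If it is not full, then $t(x)\ge m-1\ge p+2$, and Lemma~\ref{type} gives $\varepsilon(x)\ge1$.

{\bf Step 3: counting.} Assign edges as follows.
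\begin{itemize}
\item Each $w\in W_3$ takes its edges to $S_1\cup S_2$ and to full vertices, at least $2(\ell+q)$ in all.
\item A full $x\in W_1$ takes its $\delta$ edges to $S_2\cup S_3$. Any other $x\in W_1$ takes its unbound edges, at least $\delta+1$.
\item A full $v\in W_2$ takes its $\delta'$ edges to $Y(v)\cup S_3\cup\{x_1\}$. Any other $v\in W_2$ takes its edges to $Y(v)\cup V_3$, at least $\delta'+1$.
\end{itemize}
No edge is taken twice.

Let $x_2$ be the vertex of $S_2\setminus Q(v_0)$. The sets $S_1-x_1$, $S_2-x_2$, and $S_3$ are mutually complete. The copies of $uw$ and $v_0w$ give each of $x_1,x_2$ at least $p-1$ neighbors in $S_3$. Also, $P_1$ and $P_2$ give at least $2(p-1)$ edges between $S_1$ and $S_2$ that meet $\{x_1,x_2\}$. If $x_1\in P_1$ or $x_2\in P_2$, they give at least $m+p-2$. So $e(G)$ is at least \eqref{count}, which settles $q=0$.

Suppose $q\ge3$ and $e(G)$ equals \eqref{count}. Then all of $W_1\cup W_2$ is full, $x_1x_2$ is missing, and each $x_i$ has only $p-1$ neighbors in $S_{3-i}$. In the copy of $x_1x_2$, replace each $x_i$ by an unused vertex of $S_i$. This gives $F$ in $G$, a contradiction.
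\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact} for $q=2$]
Now $m-1=p+1$ and $\sum\varphi\le(2\ell-2)n_3+O(1)$. Plain vertices have $t<m$, so every $x\in V_1$ has $\deg_2(x)\ge m-1$. Fix a plain $v_0$ and add $Y(v_0)$ to $X$. We recompute $\varphi$, $s$, and $j$, but keep the original meaning of ``plain'' and of $Y^*$.

{\bf Step 1: the surplus is bounded.} Let $R'$ consist of $R$, $J$, the neighbors of $v_0$ in $V_3$, and all $w$ for which the class $A_1$ in the copy of $v_0w$ contains $m$ vertices of some $Y(v)$. By Lemma~\ref{spare}(a), $|R'|=O(1)$.

For $w\notin R'$, this copy has sizes $(p,\ell,m)$ if $t(v_0)=p+1$, and $(m,\ell,p)$ if $t(v_0)=p$. Put $Y_2(w)=A_2-v_0$. In the first case $Y_2(w)$ is complete to $N(v_0)\cap V_3$. In the second, each vertex of $Y_2(w)\setminus S_2$ has a spare edge to $X$.

Call the edges from $w\notin R'$ to $Y_1(w)\cup Y_2(w)$ \emph{counted}. Let $\lambda(y)$ be $\varphi(y)$ minus the number of counted edges at $y$. By the two cases above, $\lambda\ge0$ on $W_2$.

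Let $x\in V_1\setminus X$ have a counted edge. If $u$ has type $(m-1,m-1)$, then $x$ is complete to $S_3$ and has $m-1$ unbound edges to $V_2$. If $u$ has type $(m,p)$, then $x$ is complete to $S_2$. It also misses $v_0$, so it has $p$ neighbors in $N(v_0)\cap V_3$. Hence $\lambda\ge0$ on $V_1\setminus X$, and $\lambda(x)\ge1$ there if $\sigma(x)>0$ and $t(x)>p$. Also $\lambda\ge-\delta$ on $X$. Therefore $\sum|\lambda|=O(1)$.

Each vertex of $V_1\cup S_2$ thus has $O(1)$ uncounted edges to $V_3$. Each $Y_i(w)+w$ is complete to $p$ vertices from a fixed bounded set. So by \eqref{free}, an $m$-set lies in $Y_i(w)$ for only $O(1)$ vertices $w$. It follows that
\begin{equation}\label{nopop}
\text{any $m$ vertices of $V_1$, or of $S_2$, have $O(1)$ common neighbors in $V_3$.}
\end{equation}
In particular, $u$ has type $(m-1,m-1)$.

{\bf Step 2: every $y\in V_1\cup V_2$ has $t(y)\ge m-1$.} If $v\in W_2$ has $t(v)=p$, then the copies of $vw$ with $w\notin R$ have $O(1)$ possible classes $A_1$. This contradicts \eqref{nopop}. So $t(v_0)=p+1$, and every $v\in W_2$ has at least $p+1$ uncounted edges to $V_3$. Hence $\lambda(v)>0$ whenever $s(v)>0$. Since $\lambda(x)\ge\sigma(x)-\delta$ for $x\notin X$, every $x\in V_1$ has $\sigma(x)=O(1)$. Moreover, only $O(1)$ spare edges meet vertices $x\in V_1$ with $t(x)>p$.

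Suppose $y\in V_1\cup S_2$ has $t(y)\le p$, and consider the copy of $yw$ for $w\notin R\cup N(y)$. If no edge between $A_1$ and $A_2\setminus S_2$ is spare, then each $v\in A_2\setminus S_2$ has $A_1\subseteq Y(v)$ and $Z(v)=N(y)\cap V_3$. This gives $F$ in $G$.

So one of $O(1)$ spare edges occurs, which leaves $O(1)$ possibilities for $A_1$. Each $v\in A_2\setminus S_2$ meets one of these spare edges or has $A_1\subseteq Y(v)$. By \eqref{free}, this leaves $O(1)$ possibilities for $A_2$. Some pair $(A_1,A_2)$ thus occurs for $\ell$ vertices $w$. As $(A_1\cup A_2)-y$ contains a $K_{m,p}$, this contradicts \eqref{free}.

{\bf Step 3: a plain $v$ all of whose copies with $V_3$ have sizes $(p,\ell,m)$.} For plain $v$, every copy of $vw$ with $w\in V_3$ now has $A_1\subseteq Y(v)$ and $a_3\le m$. So it suffices to rule out $a_1=m$, and we may assume $\ell>m$.

We first show that all plain vertices have the same neighbors in $V_3$. Suppose a plain $v$ has a neighbor $w'\in V_3\setminus N(v_0)$. By Lemma~\ref{spare}(a), for all but $O(1)$ vertices $w$ the copy of $vw$ has sizes $(p,\ell,m)$. Then each $y\in A_2-v$ is adjacent to $w'$ and has $t(y)\ge m$. If $y\in W_2$ and $\lambda(y)=0$, then the uncounted edges from $y$ to $V_3$ go exactly to $N(v_0)\cap V_3$. So the edge $yw'$ is counted. Thus $A_2-v$ lies in a bounded set, as does $A_1$, and \eqref{free} is violated.

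There are $O(n_3)$ non-plain vertices in $W_2$, and each has $O(1)$ neighbors $x\in V_1$ with $\deg_2(x)\ge m$. Each $m$-set lies in $O(1)$ of the sets $Y(v)$. So for some plain $v$, no $m$-subset of $Y(v)$ has a non-plain common neighbor in $W_2$. If a copy of $vw$ had $a_1=m$, then $A_1$, $A_2$, and $Z(v)$ would form $F$ in $G$. This completes the step.

{\bf Step 4: counting.} For each $i<j$, we now know that all vertices of $V_i$ have $\deg_j\ge m-1$. We also have an $(m-1)$-set $S\subseteq V_j$ such that each vertex of $V_j\setminus S$ has $\ell-1$ neighbors in $V_i$ complete to $S$. So at least $(m-1)n_i+(\ell-1)(n_j-m+1)$ edges join $V_i$ and $V_j$. Summing over the three pairs gives $f_1-3(\ell-1)(m-1)$.
\end{proof}

\section{Conclusion}\label{s5}

For widely separated parts, Theorem~\ref{exact} confirms the values in \eqref{conj} when $q\le2$ and $F\ne K_{m+1,m,m}$, and it gives the correct replacement when $q\ge3$. Two matters are not settled here.

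The first is the second-order term for comparable parts. It is bounded for the three patterns treated in~\cite{SW}, and it has order $\sqrt n$ for those of Theorem~\ref{t3}.

\begin{question}
For which $(\ell,m,p)$ is $\sat(K_{n,n,n},K_{\ell,m,p})=f+O(1)$? Is the difference always either bounded or of order $\sqrt n$?
\end{question}

The second is the exceptional family when $n_1/n_3$ is unbounded. For $m\ge2$, the value $f$ is too large by Theorem~\ref{t4}, but we have no matching lower bound. The pattern $K_{2,1,1}$ is covered only by Theorem~\ref{main}(a).

\begin{question}
For $m\ge2$ and $n_3=o(n_2^{1-1/m})$, is $\sat(K_{n_1,n_2,n_3},K_{m+1,m,m})=2m(n_1+n_2)+\Theta(n_2^{1/m}n_3)$?
\end{question}

\end{document}
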